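# Sharp power losses in lower Agmon bounds for Schrödinger eigenfunctions on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Léautaud proved that Dirichlet eigenfunctions of $-\varepsilon^2\partial_x^2+V$, for a $C^1$ single well $V$, satisfy $\|\psi\|_{L^2(U)}\ge e^{-(d_{A,E}(U)+\delta)/\varepsilon}$ uniformly in the energy. We replace the loss $e^{-\delta/\varepsilon}$ by a power of $\varepsilon$, and we determine the optimal power for every number of wells and every Hölder regularity, including discontinuous potentials. For $N$ wells and regularity $C^s$ the exponent is
$$\gamma=1+N\min\Big(1,\frac2{s+1}\Big)+\frac{2N-1}{s+2}.$$
In the class of Laurent and Léautaud, the optimal exponents are $7/3$ for interior observation and $11/6$ for boundary observation, and they cannot be lowered for a generic fixed potential. A bounded perturbation of size $\eta$ costs a factor $e^{-4\sqrt\eta/\varepsilon}$, and the order $\sqrt\eta$ is optimal.

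## 1. Introduction and results

For real $W\in L^\infty(0,1)$ and $0<\varepsilon\le1$, consider real solutions of
$$-\varepsilon^2\psi''+W\psi=E\psi,\qquad \psi(0)=\psi(1)=0,\qquad \|\psi\|_{L^2(0,1)}=1. \tag{1.1}$$
An interval $[0,L]$ reduces to this case by scaling. Put
$$\rho(x)=\Big(\psi(x)^2+\frac{\varepsilon^2\psi'(x)^2}{1+|E|}\Big)^{1/2}.$$
Thus $\rho(0)$ and $\rho(1)$ are the normalized Neumann traces. Throughout, $U\subset[0,1]$ is a compact interval of positive length.

### Previous results

Let $X$ be the set of $V\in C^1([0,1])$ whose only critical point is an interior minimum. Let $d_{A,E}$ be the Agmon distance to $\{V\le E\}$, with $d_{A,E}=d_{A,\min V}$ for $E<\min V$. Laurent and Léautaud [LL1, Theorem 1.4] proved the following. If $V\in X$ and $W=V_\varepsilon\to V$ in $C^1$, then for every $\delta>0$, all small $\varepsilon$ and all solutions of (1.1),
$$\|\psi\|_{L^2(U)}\ge e^{-(d_{A,E}(U)+\delta)/\varepsilon},\qquad \rho(x)\ge e^{-(d_{A,E}(x)+\delta)/\varepsilon}\quad(x=0,1). \tag{1.2}$$
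This refines work of Allibert [A] and is applied to controllability in [LL2]. They also prove upper bounds with a loss $e^{\delta/\varepsilon}$, and a lower bound without loss when $U$ meets $\{V\le E\}$.

To my knowledge, (1.2) is the best known lower bound in the forbidden region that is uniform in the energy. WKB theory [O] gives asymptotics under additional smoothness and nondegeneracy assumptions at the turning points. The higher-dimensional lower bounds of Toth and Wu [TW] and of Campagne [C] have exponential losses.

### New results

For $s>0$ write $s=n+\alpha$, with $n\ge0$ an integer and $0<\alpha\le1$. Set
$$\|V\|_s=\sum_{j\le n}\|V^{(j)}\|_\infty+[V^{(n)}]_\alpha,$$
where $[\,\cdot\,]_\alpha$ is the Hölder seminorm. Set $\|V\|_0=\sup|V|$; no continuity is required when $s=0$.

We say that $V$ *has $N$ wells* if there are points $0=a_0\le\dots\le a_{2N}=1$ such that $V$ is nonincreasing on $P_i=[a_{i-1},a_i]$ for odd $i$ and nondecreasing on $P_i$ for even $i$. Let $\mathcal V(N,s,M)$ be the class of such $V$ with $\|V\|_s\le M$. Define
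$$d_E(x,y)=\Big|\int_x^y\sqrt{(V-E)_+}\Big|,\qquad D_E(U)=\sup_{y:\,V(y)\le E}\ \inf_{x\in U}d_E(x,y),$$
and define $D_E(x)$ in the same way with $\{x\}$ in place of $U$. For $N=1$, $D_E$ is exactly the Agmon distance $d_{A,E}$. Finally, let
$$\sigma=\min\Big(1,\frac2{s+1}\Big),\qquad \tau=\frac2{s+2},\qquad \beta=1+N\sigma+(N-1)\tau,\qquad \gamma=\beta+\frac\tau2 .$$

**Theorem 1 (lower bounds).** Let $N\ge1$, $s\ge0$ and $M>0$. There is $c=c(N,s,M)>0$ with the following property. Let $V\in\mathcal V(N,s,M)$ and $\|W-V\|_\infty\le\eta\le1$. Let $\psi$ solve (1.1) with any $\varepsilon\in(0,1]$ and any $E$, and put $E'=E+\eta$.

(a) For every $U$,
$$\|\psi\|_{L^2(U)}\ge c\,|U|^{3/2}\,\varepsilon^{\gamma}\,e^{-(D_{E'}(U)+4\sqrt\eta)/\varepsilon}.$$

(b) For every $x\in[0,1]$,
$$\rho(x)\ge c\,\varepsilon^{\beta}\,e^{-(D_{E'}(x)+4\sqrt\eta)/\varepsilon}.$$

(c) If $|V(x)-E'|\ge\nu>0$, then (b) holds with $\gamma-\frac12$ in place of $\beta$, and with $c$ depending also on $\nu$.

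For $N=1$ we have $D_{E'}\le d_{A,E}$. So the case $N=1$, $s=0$ already implies (1.2), for any bounded single well and with only $V_\varepsilon\to V$ in $L^\infty$. If $V_\varepsilon$ itself stays in some $\mathcal V(N,s,M)$, one can take $V=V_\varepsilon$ and $\eta=0$, and the loss is a pure power. For one well the exponents are:

| regularity | bounded | $C^1$ | $C^2$ | $s\to\infty$ |
|---|---|---|---|---|
| $\gamma$ | $5/2$ | $7/3$ | $23/12$ | $1$ |
| $\beta$ | $2$ | $2$ | $5/3$ | $1$ |

**Theorem 2 (optimality).** Fix $N,s,M$ and $U\subset[0,1)$. Consider any one of (a), (b) at $x=0$, and (c) at $x=0$ with a suitable fixed $\nu$. There is $C$ such that, for every small $\varepsilon$, some smooth $W=V\in\mathcal V(N,s,M)$ has an eigenfunction satisfying the reverse inequality, with $\eta=0$ and $C$ in place of $c$. Moreover, $4\sqrt\eta$ cannot be replaced by $o(\sqrt\eta)$ in Theorem 1.

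The potentials in Theorem 2 depend on $\varepsilon$. In the class of [LL1] we also get optimality for fixed potentials.

**Theorem 3 (the Laurent–Léautaud class).** Let $W=V\in X$. There is $c=c(V,U)>0$ such that all solutions of (1.1) satisfy
$$c\,\varepsilon^{7/3}\le e^{d_{A,E}(U)/\varepsilon}\|\psi\|_{L^2(U)}\le1,\qquad \rho(x)\ge c\,\varepsilon^{11/6}e^{-d_{A,E}(x)/\varepsilon}\quad(x=0,1).$$
Let $U\subset[0,1)$, and let $X_U$ be the set of $V\in X$ whose minimum lies to the right of $U$, with the $C^1$ topology. For all $V$ in a dense $G_\delta$ subset of $X_U$, neither $7/3$ nor $11/6$ can be replaced by a smaller number.

### Method

We estimate the energy $ku^2+u'^2/k$ for a suitable local wave number $k$. On each monotone piece of $V$, it deviates from the WKB prediction by at most a factor $C\varepsilon^{-\sigma}$ in the allowed region and $C\varepsilon^{-\tau}$ in the forbidden region. A resonant monotone staircase attains the first factor, and a single steep step attains the second.

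Energies with regularized weights, and resonant counterexamples, go back to work on hyperbolic equations [CDS, CJS]; see [CZ] for their use in observability. Our weight is a relative of the auxiliary function of Shen [S]. The Riccati iteration in Lemma 2.2 is the usual higher-order WKB scheme. The use of Baire's theorem to obtain fixed coefficients follows Ghisi and Gobbino [GG]. The proofs below are self-contained.

## 2. Three ODE lemmas

For a nonzero real solution $u$ and a weight $\kappa>0$, put
$$F_\kappa=\kappa u^2+u'^2/\kappa.$$
For $J=[x',x'']$ write $\Delta_JF=|\log F(x'')-\log F(x')|$.

**Lemma 2.1.** If $u''=qu$ on $J$ with $q$ bounded, and $\log\kappa$ has bounded variation, then
$$\Delta_JF_\kappa\le \operatorname{Var}_J\log\kappa+\int_J|\kappa+q/\kappa|.$$

*Proof.* For constant $\kappa$ we have $F_\kappa'=2uu'(\kappa+q/\kappa)$ and $2|uu'|\le F_\kappa$. Changing the weight at a point from $\kappa_1$ to $\kappa_2$ changes $\log F$ by at most $|\log(\kappa_1/\kappa_2)|$. Take a partition of $J$, freeze $\kappa$ at the left endpoint of each subinterval, and apply these two facts. As the mesh tends to zero, the integrals converge by dominated convergence. ∎

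**Lemma 2.2.** Let $s=n+\alpha>0$ and $A>0$. There are $\delta_0\in(0,1)$ and $C$, depending only on $s$ and $A$, with the following property. Let $S$ be a compact interval and $0<\delta\le\delta_0$. Let $f:S\to[1,4]$ be monotone, with
$$|f^{(j)}|\le A\delta^j\quad(1\le j\le n),\qquad [f^{(n)}]_\alpha\le A\delta^s.$$

(i) If $u''=(f+q)u$, then $\Delta_SF_{\sqrt f}\le2\int_S\sqrt f+\int_S|q|+C\delta^{\min(s,1)}$.

(ii) If $s>1$ and $u''=(-f+q)u$, then $\Delta_SF_{\sqrt f}\le4\int_S|q|+C(\delta+|S|\delta^s)$.

*Proof.* (i) By reflection we may assume that $f$ is nondecreasing. Extend it by a constant to the left of $S$. Let $\kappa(t)=\int_{t-1}^t\sqrt f$ and $\delta_1=A\delta^{\min(s,1)}$. Then
$$1\le\kappa\le2,\qquad 0\le\sqrt f-\kappa\le\kappa'\le\delta_1,$$
so that $\int_S\kappa'^2\le\delta_1$. We have
$$F_\kappa'=\frac{\kappa'}\kappa\Big(\kappa u^2-\frac{u'^2}\kappa\Big)+2uu'\Big(\kappa+\frac{f+q}\kappa\Big),\qquad \Big(\kappa u^2-\frac{u'^2}\kappa\Big)^2+(2uu')^2=F_\kappa^2 .$$
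Since $\kappa+f/\kappa=2\sqrt f+(\sqrt f-\kappa)^2/\kappa\ge2$, the Cauchy–Schwarz inequality gives
$$\frac{|F_\kappa'|}{F_\kappa}\le\sqrt{(\kappa+f/\kappa)^2+\kappa'^2}+|q|\le2\sqrt f+2\kappa'^2+|q|.$$
Integrate over $S$. Replacing $\kappa$ by $\sqrt f$ at the two endpoints costs at most $2\delta_1$.

(ii) Extend $f$ a distance $1$ beyond each endpoint of $S$ by its Taylor polynomial of degree $n$. The derivative and Hölder bounds persist with a larger constant. Let $\tilde f=f*\phi$ on $S$, where $\phi\in C_c^\infty(-1,1)$ is real, has integral $1$, and has vanishing moments of orders $1,\dots,n$. Then
$$|\tilde f-f|\le C\delta^s,\qquad |\tilde f^{(j)}|\le C_j\delta^{\min(j,s)}\quad(j\ge0).$$
The first bound is Taylor's formula. For $j>n$, the second follows from $\tilde f^{(j)}=f^{(n)}*\phi^{(j-n)}$ and $\int\phi^{(j-n)}=0$.

Write $v\in\mathcal S_a$ if $|v^{(j)}|\le C_j\delta^{\min(a+j,s)}$ for all $j\ge0$. Then $\mathcal S_a\mathcal S_b\subset\mathcal S_{a+b}$, and differentiation maps $\mathcal S_a$ to $\mathcal S_{a+1}$. By the chain rule, $\sqrt{\tilde f}\in\mathcal S_0$ for small $\delta_0$, and $1/v\in\mathcal S_0$ whenever $v\in\mathcal S_0$ and $|v|\ge\frac12$. Define
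$$m_0=i\sqrt{\tilde f},\qquad R_j=m_j'+m_j^2+\tilde f,\qquad m_{j+1}=m_j-\frac{R_j}{2m_j}.$$
Then $R_0=m_0'\in\mathcal S_1$ and
$$R_{j+1}=-\Big(\frac{R_j}{2m_j}\Big)'+\Big(\frac{R_j}{2m_j}\Big)^2 .$$
For small $\delta_0$, induction on $j\le n$ gives $m_j\in\mathcal S_0$, $m_j=i\sqrt f+O(\delta)$, $\operatorname{Im}m_j\ge\frac12$ and $R_j\in\mathcal S_{j+1}$. Put $m=m_n$ and $R=R_n$. Since $n+1\ge s$, we have $|R|\le C\delta^s$.

Let $z=u'-mu$ and $G=|z|^2/\operatorname{Im}m$. Because $u$ is real, $G=(1+O(\delta))F_{\sqrt f}$ and $|u|\le2|z|$. Direct computation gives
$$z'=-mz+(q+\tilde f-f-R)u,\qquad(\operatorname{Im}m)'=\operatorname{Im}R-2\operatorname{Re}m\,\operatorname{Im}m .$$
The terms containing $\operatorname{Re}m$ cancel in $(\log G)'$, and we obtain $|(\log G)'|\le4|q|+C\delta^s$. Integration proves (ii). ∎

**Lemma 2.3.** If $u''=qu$ on a compact interval $I$ of length $\ell$, and $|q|\le3\ell^{-2}$ a.e., then
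$$\int_Iu^2\ge c\,\ell\,\big(u(x)^2+\ell^2u'(x)^2\big)\qquad(x\in I),$$
with an absolute constant $c>0$.

*Proof.* Scale so that $\ell=1$ and $u(x)^2+u'(x)^2=1$. Gronwall's lemma gives $|u''|\le C$. On a subinterval of length $t\le\frac12$ with endpoint $x$, the tangent line to $u$ at $x$ has $L^2$ norm at least $ct^{3/2}$. Its difference from $u$ has norm at most $Ct^{5/2}$. Take $t$ to be a small absolute constant. ∎

## 3. The transfer estimate

In Sections 3 and 4 we assume the hypotheses of Theorem 1. Unless stated otherwise, constants depend only on $N,s,M$. Put
$$Q=\frac{V-E'}{\varepsilon^2},\qquad p=\frac{W-V+\eta}{\varepsilon^2},\qquad g=\sqrt{|Q|},\qquad\mu=1+\frac{\sqrt\eta}\varepsilon .$$
Then $\psi''=(Q+p)\psi$ and $0\le p\le2\mu^2$ a.e.

### The weight

Let $I_\lambda(x)$ be the connected component of $\{g\le\lambda\}\subset[0,1]$ containing $x$; it is empty if $g(x)>\lambda$. Define
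$$k(x)=\inf\{\lambda\ge\mu:\ \lambda|I_\lambda(x)|\ge1\},\qquad F=k\psi^2+\psi'^2/k .$$
Clearly
$$\max(\mu,g)\le k\le\max(\mu,\sup g). \tag{3.1}$$

Let $P$ be one of the pieces $P_i$. Since $Q$ is monotone on $P$, the set $P\cap\{g\le\lambda\}$ is an interval. Let $I_\lambda(P)$ be the component of $\{g\le\lambda\}$ containing this interval, or the empty set if the interval is empty. Set
$$b=b_P=\inf\{\lambda\ge\mu:\ \lambda|I_\lambda(P)|\ge1\}.$$
The sets $I_\lambda(P)$ increase with $\lambda$, and $I_\lambda(x)=I_\lambda(P)$ whenever $x\in P$ and $\lambda\ge g(x)$. Therefore
$$k=\max(g,b)\ \text{ on }P,\qquad |I_\lambda(P)|\ge1/b\ \text{ for }\lambda>b. \tag{3.2}$$
Letting $\lambda\uparrow b$ in the definition of $b$ also gives
$$b\,|P\cap\{g<b\}|\le1\qquad\text{if }b>\mu . \tag{3.3}$$

**Proposition 3.1.** For every compact interval $J\subset P$,
$$\Delta_JF\le2\int_J\sqrt{Q_+}+8\mu|J|+\log\Big(1+\frac{\varepsilon^{-\sigma}}b\Big)+\log\min\Big(\varepsilon^{-\tau},\,\max\big(1,\sup_J\sqrt{Q_+}\big)\Big)+C .$$

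*Proof.* Let $B\ge1$ be a constant to be chosen, and set
$$\lambda_+=B\max(b,\varepsilon^{-\tau}),\qquad\lambda_-=B\max(b,\varepsilon^{-\sigma}).$$
Let $J_+=J\cap\{Q>\lambda_+^2\}$ if $s>0$, and $J_+=\emptyset$ if $s=0$. Let $J_-=J\cap\{Q<-\lambda_-^2\}$ if $s>1$, and $J_-=\emptyset$ if $s\le1$. The remainder $J_0$ is a compact interval or is empty.

*Step 1: the interval $J_0$.* By (3.2),
$$|k+(Q+p)/k|\le2\sqrt{Q_+}+2b\,\mathbf 1_{\{g<b\}}+2\mu .$$
By (3.3), the integral of this over $J_0$ is at most $2\int_{J_0}\sqrt{Q_+}+4\mu|J_0|+2$. Next,
$$\log(k/b)=\log^+(\sqrt{Q_-}/b)+\log^+(\sqrt{Q_+}/b),$$
and both terms are monotone on $J_0$. The oscillation of each of $\sqrt{Q_\pm}$ is at most $\sqrt{2M}/\varepsilon$.

The variation of the first term is at most $\log(\lambda_-/b)$ if $s>1$, and at most $\log(1+\sqrt{2M}/(\varepsilon b))$ if $s\le1$. In both cases it is at most $\log(1+\varepsilon^{-\sigma}/b)+C$.

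In the same way, treating $s>0$ and $s=0$ separately and using $b\ge1$, the variation of the second term is at most $\log\varepsilon^{-\tau}+C$. It is also at most $\log\max(1,\sup_J\sqrt{Q_+})$.

Lemma 2.1 now gives the asserted bound on $J_0$. It remains to prove
$$\Delta_{\overline{J_\pm}}F\le2\int_{J_\pm}\sqrt{Q_+}+8\mu|J_\pm|+C. \tag{3.4}$$

*Step 2: dyadic intervals.* Split $J_\pm$ into the finitely many intervals on which $\lambda<g\le2\lambda$, where $\lambda=2^j\lambda_\pm$ and $j\ge0$. Let $S$ be the closure of one of them. On $S$ we have $k=g$. Put
$$\ell=|I_{2\lambda}(P)|\ge\max(|S|,1/b),\qquad r=\min\big(\ell,(\varepsilon\lambda)^{2/s}\big).$$
Each point of $S$ lies in an interval of length $r$ on which $|Q|\le4\lambda^2$. Also
$$[Q^{(n)}]_\alpha\le M\varepsilon^{-2}\le M\lambda^2r^{-s}.$$
Hence the Taylor polynomial of $Q$ of degree $n$ at that point is $O(\lambda^2)$ on that interval. Equivalence of norms on polynomials of degree at most $n$ gives $|Q^{(i)}|\le C\lambda^2r^{-i}$ on $S$ for $i\le n$.

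Thus $f(t)=\lambda^{-2}|Q(t/\lambda)|$ satisfies the bounds of Lemma 2.2 on $\lambda S$, with $A=A(s,M)$ and
$$\delta=\frac1{\lambda r}=\max\Big(\frac1{\lambda\ell},\Big(\frac{\varepsilon^{-\tau}}\lambda\Big)^{(s+2)/s}\Big)\le\frac{\max(b,\varepsilon^{-\tau})}\lambda\le\frac{2^{-j}}B .$$
Here we used $\sigma\ge\tau$. Choose $B=1/\delta_0$.

The change of variable $t=\lambda x$ multiplies the energy by a constant. It turns $p$ into $q=\lambda^{-2}p(\cdot/\lambda)$, and
$$\int_{\lambda S}|q|\le2\mu^2|S|/\lambda\le2\mu|S|.$$
On $J_+$, apply Lemma 2.2(i) and sum over $j$ to get (3.4). On $J_-$ we have $s>1$ and apply Lemma 2.2(ii). Its additional error term satisfies
$$\lambda|S|\delta^s\le(\lambda\ell)^{1-s}+\varepsilon^{-2}\lambda^{-s-1}\le\Big(\frac b\lambda\Big)^{s-1}+\Big(\frac{\varepsilon^{-\sigma}}\lambda\Big)^{s+1}\le 2\cdot2^{-j(s-1)} .$$
This is summable, so (3.4) holds on $J_-$ too. ∎

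Define
$$h=\min(\varepsilon^{-\tau},k)\ge1,\qquad\Gamma=\varepsilon^{-(2N-2)\tau}\prod_{i=1}^{2N}\Big(1+\frac{\varepsilon^{-\sigma}}{b_{P_i}}\Big)\le C\varepsilon^{2-2\beta}. \tag{3.5}$$

**Corollary 3.2.** For all $x,y\in[0,1]$,
$$F(y)\le C\,\Gamma\,h(x)h(y)\,e^{8\mu+2d_{E'}(x,y)/\varepsilon}F(x).$$

*Proof.* We bound $|\log F(y)-\log F(x)|$, so we may assume $x<y$. Sum Proposition 3.1 over the nonempty intervals $J=P_i\cap[x,y]$. For $1<i<2N$, bound the minimum in that proposition by $\varepsilon^{-\tau}$. On $P_1$ the function $Q$ is nonincreasing, so $\sup_J\sqrt{Q_+}\le k(x)$ and the minimum is at most $h(x)$. Likewise, on $P_{2N}$ it is at most $h(y)$. ∎

## 4. Proof of Theorem 1

Let $y$ be a maximum point of $|\psi|$. Then $\psi(y)^2\ge1$, so $F(y)\ge k(y)$. The point $y$ lies in the closure of $\{V\le E'\}$: otherwise $Q+p>0$ a.e. near $y$, and $|\psi|$ would be strictly convex there. Hence
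$$d_{E'}(x,y)\le D_{E'}(x),\qquad\inf_{x\in U}d_{E'}(x,y)\le D_{E'}(U). \tag{4.1}$$

Let $\Lambda=\sqrt{1+|E|}$. From (3.1) and $\varepsilon^2k^2\ge|V-E'|\ge|E|-M-1$ we get
$$k\le C\Lambda/\varepsilon,\qquad k/h=\max(1,\varepsilon^\tau k)\ge\max(1,\varepsilon k)\ge c\Lambda .$$
Put $\Theta(x)=\Gamma^{-1}e^{-8\mu-2d_{E'}(x,y)/\varepsilon}$. Corollary 3.2 gives
$$F(x)\ge c\,\Lambda\,\Theta(x)/h(x). \tag{4.2}$$

**Proof of (b) and (c).** We have
$$\rho(x)^2\ge c\,\frac{\varepsilon^2}{\Lambda^2}\,k(x)F(x)\ge c\,\frac{\varepsilon^2}{\Lambda}\,\frac{k(x)}{h(x)}\,\Theta(x)\ge c\,\varepsilon^2\,\Theta(x). \tag{4.3}$$
Together with (3.5) and (4.1), this proves (b).

If $|V(x)-E'|\ge\nu$, then $\varepsilon k(x)\ge c_\nu\Lambda$, so $k(x)/h(x)\ge c_\nu\Lambda\varepsilon^{\tau-1}$. Then (4.3) gives $\rho(x)^2\ge c_\nu\varepsilon^{1+\tau}\Theta(x)$. Since $1+\tau+2\beta-2=2\gamma-1$, this proves (c).

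**Proof of (a) when $E>M$.** Here $d_{E'}\equiv0$. Let $\Omega=C\Lambda/\varepsilon\ge\sup k$. Divide $U$ into $\lceil\Omega\rceil$ intervals of equal length $\ell$, so that $|U|/(2\Omega)\le\ell\le1/\Omega$. Since $|Q+p|\le3k^2$, Lemma 2.3 applies on each of them. It gives
$$\int_U\psi^2\ge c|U|^3\min\rho^2.$$
Now use (b) and $\beta\le\gamma$.

**Proof of (a) when $E\le M$.** Since also $E\ge-M-1$, we have $k\le C/\varepsilon$. Let $x_1$ be the point of $U$ nearest to $y$. Then $U$ contains an interval of length $|U|/2$ with endpoint $x_1$; by symmetry, say $[x_1,x_1+|U|/2]$. Let
$$\ell=\sup\Big\{t\in(0,|U|/2]:\ t\sup_{[x_1,x_1+t]}k\le1\Big\},\qquad I=[x_1,x_1+\ell].$$
Then $k\le1/\ell$ on $[x_1,x_1+\ell)$. So Lemma 2.3 applies on $I$, and $\Theta\ge e^{-2}\Theta(x_1)$ on $I$.

There is a sequence $z_j\to z\in I$ with $\ell k(z_j)\ge|U|/2$. Indeed, if $\ell=|U|/2$, take $z_j=x_1$ and use $k\ge1$. Otherwise, for each $t$ slightly larger than $\ell$, some point of $[x_1,x_1+t]$ has $k>1/t\ge1/(2\ell)$; let $t\downarrow\ell$ and extract a convergent subsequence.

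At the points $z_j$, (4.2) gives
$$\ell(\psi^2+\ell^2\psi'^2)\ge\frac{|U|^3}8\,\frac F{k^2}\ge c|U|^3\varepsilon^{2+\tau}\Theta .$$
The two outer expressions are continuous, so the inequality between them holds at $z$. Lemma 2.3 yields
$$\int_U\psi^2\ge c|U|^3\varepsilon^{2+\tau}\Theta(x_1).$$
By (3.5), (4.1) and $2\beta+\tau=2\gamma$, this proves (a). ∎

## 5. Upper bounds and extremal potentials

From now on $W=V$ and $Q=(V-E)/\varepsilon^2$, unless stated otherwise. We first record two elementary comparison facts.

**Lemma 5.1.** Let $Q\ge0$ be bounded and nonincreasing on $[0,a)$. Let $u''=Qu$, with $u(0)=0$ and $u'(0)=1$. Then on $(0,a)$ we have $u>0$, $u'\ge1$ and $u'\ge\sqrt Q\,u$. Moreover, $uu'\exp(-2\int_0^x\sqrt Q)$ is nondecreasing.

*Proof.* The first two claims follow from convexity. Fix $x$ and put $\lambda=\sqrt{Q(x)}$. On $[0,x]$ the function $e^{\lambda t}(u'-\lambda u)$ has derivative $e^{\lambda t}(Q-\lambda^2)u\ge0$, which gives the third claim. The last follows from $(uu')'=u'^2+Qu^2\ge2\sqrt Q\,uu'$. ∎

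**Lemma 5.2.** If $V$ is bounded and has one well, then $\|\psi\|_{L^2(U)}\le e^{-D_E(U)/\varepsilon}$.

*Proof.* We may assume $D_E(U)>0$ and, by symmetry, $x:=\max U<a:=\inf\{V\le E\}$. For $0\le t<x$, Lemma 5.1 and the monotonicity of $Q$ give
$$|\psi(x-t)|\le e^{-\int_{x-t}^{a-t}\sqrt Q}\,|\psi(a-t)|\le e^{-\int_x^a\sqrt Q}\,|\psi(a-t)| .$$
Square and integrate in $t$. ∎

The next proposition inserts an extremal configuration into any potential with a flat bottom.

**Proposition 5.3.** Fix $N$, $s$, $\theta\in(0,\frac12]$ and $0<x_*<a<a'<1$. Let $V_0$ be continuous, nonincreasing on $[0,a]$, zero on $[a,a']$ and nondecreasing on $[a',1]$, with $V_0(x_*)>0$. For every small $\varepsilon$ there is a smooth function $R$, constant on $[0,a]$ and on $[a',1]$, such that:

1. $\|\varepsilon^2R\|_s\le C(N,s)\,\theta$.
2. $V=V_0+\varepsilon^2R$ has $N$ wells, with $a_1,\dots,a_{2N-1}\in(a,a')$.
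3. $V$ has an eigenfunction satisfying, with $C$ independent of $\varepsilon$,
$$\|\psi\|_{L^2(0,x_*)}\le C\varepsilon^\gamma e^{-D_E(x_*)/\varepsilon},\qquad\varepsilon|\psi'(0)|\le C\varepsilon^{\gamma-1/2}e^{-D_E(0)/\varepsilon}. \tag{5.1}$$

*Proof.* Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. A large constant $\omega$ and a small constant $\theta'\in(0,\frac12]$ will be chosen independently of $\varepsilon$. Set
$$E=\varepsilon^2\omega^2,\qquad K=\theta\varepsilon^{-\tau},\qquad w=\varepsilon^\sigma .$$
Then $Q=\varepsilon^{-2}V_0+R-\omega^2$.

We build $R$ from left to right, together with the solution of $u''=Qu$ with $u(0)=0$ and $u'(0)=1$. We place a wall, then $N$ wells alternating with $N-1$ barriers, and finally a closing step. Between these blocks $R=0$ and $Q=-\omega^2$.

Where $Q<0$, write $G=-Q$ and $H=u'^2+Gu^2$. Then
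$$H'=G'u^2,\qquad(H/G)'=-G'u'^2/G^2 . \tag{5.2}$$
Where $G$ is constant, $H$ is constant, and each of $u$ and $u'$ vanishes in every closed interval of length $\pi/\sqrt G$.

*The wall.* On $[0,a+1/K]$ let $R=K^2\big(1-\chi(K(x-a))\big)$. For small $\varepsilon$ we have $Q\ge\varepsilon^{-2}V_0+K^2/4$ on $[0,a]$. Lemma 5.1 gives $u'(a)\ge Ku(a)/2$, and hence
$$u'(a)^2\ge\tfrac K2\,u(x)u'(x)\,e^{2\int_x^a\sqrt Q}\qquad(0<x<a). \tag{5.3}$$
The function $v(t)=Ku(a+t/K)/u'(a)$ solves $v''=(1-\chi-\omega^2/K^2)v$ on $[0,1]$, with $v(0)\in[0,2]$ and $v'(0)=1$. Without the term $\omega^2/K^2$ we would have $v'(1)\ge1$. So $v'(1)\ge\frac12$ for small $\varepsilon$, and $H\ge u'(a)^2/4$ after the wall.

*A barrier.* Wait for the next zero $z$ of $u'$. On $[z,z+2/K]$ put $R=K^2\chi(t)\chi(2-t)$, where $t=K(x-z)$. Then $v(t)=u(x)/u(z)$ solves
$$v''=\big(\chi(t)\chi(2-t)-\omega^2/K^2\big)v,\qquad v(0)=1,\quad v'(0)=0 .$$
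As $K\to\infty$, $v'(2)$ tends to a positive limit. So the barrier multiplies $H$ by at least $cK^2\ge c\varepsilon^{-2\tau}$.

*A well.* Let $n_*=\lfloor\theta'/w\rfloor$. Starting from $G=\omega^2$, we increase $G$ in $n_*$ steps and then decrease it in $n_*$ steps. A step starting at $z$ has the form
$$G(x)=G(z)\pm\frac\theta w\,\chi\Big(\frac{x-z}w\Big),\qquad x\in[z,z+w].$$
Between steps, $G$ is constant. Each increasing step starts at the next zero of $u'$, and each decreasing step starts at the next zero of $u$.

On an increasing step, $H/G$ is nonincreasing, so $u^2\le(H/G)(z)$. Since $u'(z)=0$, the equation gives $u'(x)^2\le w^2G(x)^2\,(H/G)(z)$. By (5.2),
$$(H/G)(z+w)\ge(1-\theta w)\,(H/G)(z).$$
On a decreasing step, $H$ is nonincreasing, so $u'^2\le H(z)$. Since $u(z)=0$, we get $u^2\le w^2H(z)$. By (5.2),
$$H(z+w)\ge(1-\theta w)\,H(z).$$
Now $(1-\theta w)^{n_*}\ge1-\theta\theta'\ge\frac12$, and the largest value of $G$ is $\omega^2+n_*\theta/w$. So the well multiplies $H$ by at least
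$$\frac{\omega^2+n_*\theta/w}{4\omega^2}\ge c\,\varepsilon^{-2\sigma}.$$

*Lengths.* Including the waiting intervals, a barrier has length at most $\pi/\omega+2/K$. A well has length at most
$$2n_*w+\frac{2\pi}\omega+2\pi\sum_{j=1}^{n_*}\Big(\frac{j\theta}w\Big)^{-1/2}\le2\theta'+\frac{2\pi}\omega+4\pi\sqrt{\theta'/\theta}.$$
Let $z_0=(a+a')/2$. Choose $\omega$ large and $\theta'$ small, so that $a'-z_0\ge4\pi/\omega$ and, for small $\varepsilon$, all the blocks above end before $z_0-\pi/\omega$. Integrating $u^2$ over $[z_0-\pi/\omega,z_0]$ gives
$$\|u\|_{L^2(0,z_0)}^2\ge\frac{\pi H(z_0)}{2\omega^3}\ge c\,\varepsilon^{-2N\sigma-2(N-1)\tau}u'(a)^2=c\,\varepsilon^{2-2\beta}u'(a)^2 . \tag{5.4}$$

*The closing step.* On $[z_0,1]$ let $R=\zeta\,\chi(\omega(x-z_0))$, with a parameter $\zeta\in[0,\omega^2]$. For $\zeta=0$, $u$ has at least three zeros in $(z_0,a')$. For $\zeta=\omega^2$, it has at most one zero in $[z_0,z_0+1/\omega]$, where $Q\ge-\omega^2$, and at most one in $[z_0+1/\omega,1]$, where $Q\ge0$.

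The zeros are simple, and the Cauchy data at $z_0$ do not depend on $\zeta$. If $u(1)$ never vanished, the number of zeros in $(z_0,1)$ would therefore be independent of $\zeta$. So we can choose $\zeta$ with $u(1)=0$. Then $\psi=u/\|u\|_{L^2(0,1)}$ is an eigenfunction. Property 2 holds by construction.

*Proof of property 1.* On the wall and the barriers,
$$|\varepsilon^2R^{(j)}|\le C_j\varepsilon^2K^{2+j}=C_j\theta^{s+2}K^{j-s}\qquad(j\ge0).$$
Let $s_1=\max(s,1)$, so that $\varepsilon^2=w^{s_1+1}$. On the wells,
$$|\varepsilon^2R|\le\theta,\qquad|\varepsilon^2R^{(j)}|\le C_j\theta w^{s_1-j}\quad(j\ge1).$$
The inequality $[f]_\alpha\le(2\|f\|_\infty)^{1-\alpha}\|f'\|_\infty^\alpha$ shows that each of these $2N$ blocks contributes at most $C(s)\theta$ to $\|\varepsilon^2R\|_s$. The closing step contributes $O(\varepsilon^2)$.

*Proof of property 3.* Suppose $Q(y)\le0$. Since $Q$ is nondecreasing on $[z_0,1]$, the part of $[a,y]$ where $Q>0$ lies in the wall and the barriers. It has length at most $2N/K$, and $Q\le K^2$ there. Hence
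$$D_E(x)/\varepsilon\le\int_x^a\sqrt Q+2N\qquad(0\le x\le a). \tag{5.5}$$
Moreover,
$$u(x_*)u'(x_*)=\int_0^{x_*}(u'^2+Qu^2)\ge\frac{V_0(x_*)}{\varepsilon^2}\int_0^{x_*}u^2 .$$
Combining this with (5.3)–(5.5) gives
$$\|u\|_{L^2(0,1)}^2\ge c\,\varepsilon^{-2\beta-\tau}e^{2D_E(x_*)/\varepsilon}\|u\|_{L^2(0,x_*)}^2,$$
which is the first bound in (5.1).

For the second, use (5.3) at $x=\varepsilon$. There $uu'\ge\varepsilon$ and $\int_0^\varepsilon\sqrt Q\le C$. We obtain $\|u\|_{L^2(0,1)}^2\ge c\,\varepsilon^{3-2\gamma}e^{2D_E(0)/\varepsilon}$. Since $\psi'(0)=1/\|u\|_{L^2(0,1)}$, the bound follows. ∎

**Proof of Theorem 2.** Take $x_*=\max U$, a smooth $V_0$ as above with $\|V_0\|_s\le M/2$, and $\theta$ small. Then $V\in\mathcal V(N,s,M)$, $D_E(U)=D_E(x_*)$, and $V(0)-E\ge V_0(0)>0$. So (5.1) proves the optimality of (a) and (c).

For (b), run the same construction with $V_0=0$, $a=0$, $a'=1$ and no wall. Initially $H=u'(0)^2=1$. Estimates (5.4) and (5.5) become $\|u\|_{L^2}^2\ge c\varepsilon^{2-2\beta}$ and $D_E(0)\le2N\varepsilon$. Hence $\rho(0)\le C\varepsilon^\beta e^{-D_E(0)/\varepsilon}$.

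Finally, take $V=0$ and $W=\eta\mathbf 1_{[0,1/2)}$, so that $D_{E'}\equiv0$. The ground state has $E\le4\pi^2\varepsilon^2$ by the min-max principle. For small $\varepsilon$, Lemma 5.2 applied to the single well $W$ gives
$$\|\psi\|_{L^2(0,1/4)}\le e^{-\sqrt\eta/(8\varepsilon)}.$$
Letting $\varepsilon\to0$ shows that $4\sqrt\eta$ cannot be replaced by anything smaller than $\sqrt\eta/8$. ∎

## 6. Proof of Theorem 3

**The estimates.** For $N=s=1$ we have $\sigma=1$, $\tau=2/3$ and $\gamma=7/3$. The interior bounds are Theorem 1(a) and Lemma 5.2.

For the boundary bound it suffices to treat $x=0$. Let $\nu=(V(0)-\min V)/3$. If $|V(0)-E|\ge\nu$, apply Theorem 1(c), with $\gamma-\frac12=\frac{11}6$.

Otherwise $E>\min V+2\nu$. Since $|V'|$ is bounded below on $\{V\ge\min V+\nu\}$, we have $|\{|V-E|\le t\}|\le Ct$ for all $t>0$, with $C=C(V)$. Thus $\lambda|I_\lambda(P)|\le C\varepsilon^2\lambda^3$, and so $b_P\ge c\varepsilon^{-2/3}$ for both pieces. It follows that $\Gamma\le C\varepsilon^{-2/3}$. Now (4.3) gives the stronger bound
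$$\rho(0)\ge c\,\varepsilon^{4/3}e^{-d_{A,E}(0)/\varepsilon}.$$

**Generic optimality.** Let $x_*=\max U$. The set $X_U$ is defined in $C^1([0,1])$ by countably many open conditions:
$$V'<0\text{ on }[0,x_*],\qquad V'(1)>0,\qquad\operatorname{diam}\{V'=0\}<1/j\quad(j\ge1).$$
It is therefore a $G_\delta$ subset of a Banach space, and hence a Baire space.

Let $O_j$ be the set of $C^1$ single-well potentials that have, for some $\varepsilon<1/j$, an eigenfunction with
$$e^{d_{A,E}(U)/\varepsilon}\|\psi\|_{L^2(U)}<\varepsilon^{7/3-1/j},\qquad e^{d_{A,E}(0)/\varepsilon}\,\varepsilon|\psi'(0)|<\varepsilon^{11/6-1/j}.$$

*The set $O_j$ is open among $C^1$ single wells.* For fixed $\varepsilon$, the eigenvalues are simple. Each eigenvalue, and its eigenfunction in $C^1$ up to sign, depends continuously on $V$. The Agmon distances are continuous too: $d_{A,E}(x)=d_E(x,y)$ for any $y$ with $V(y)<E$, and such a $y$ exists and remains admissible under small perturbations.

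*The set $O_j\cap X_U$ is dense in $X_U$.* Let $V\in X_U$ have its minimum at $x_0$. Adding a constant preserves $O_j$, so assume $V(x_0)=0$. Put
$$V_0(x)=\int_{x_0}^x\varphi V',$$
where $0\le\varphi\le1$ is a smooth cutoff that vanishes near $x_0$ and equals $1$ outside a small neighbourhood of $x_0$. Since $V'(x_0)=0$, $V_0$ is as close to $V$ in $C^1$ as we wish.

Apply Proposition 5.3 to $V_0$ with $N=s=1$, taking first $\theta$ small and then $\varepsilon$ small. This gives a potential $V_1\in O_j$ that is $C^1$-close to $V$ and has a minimum point $a_1\in(x_*,1)$. For small $t>0$, the potential $V_1+t(x-a_1)^2$ belongs to $X_U$, and it belongs to $O_j$ by openness.

By Baire's theorem, $X_U\cap\bigcap_jO_j$ is a dense $G_\delta$ subset of $X_U$. For $V$ in this set, a lower bound with an exponent smaller than $7/3$, respectively $11/6$, fails along a sequence $\varepsilon_j\to0$. ∎
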